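\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\PP}{{\bf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cU}{{\mathcal U}}
\newcommand{\cV}{{\mathcal V}}

\begin{document}

\title{From $84$ to $12$: the Hurwitz bound for complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A complex curve of genus $g\geq 2$ has at most $84(g-1)$ automorphisms, and infinitely many curves attain this bound. We study the corresponding extremal problem for non-singular complete intersection curves, in arbitrary codimension. We prove that the Klein quartic is the only Hurwitz curve among them, that the bound drops to $30(g-1)$ outside fourteen explicit multidegrees, and that the optimal constant as $g\to\infty$ is $12$. The last statement comes from an explicit bound which holds in every multidegree and is attained in infinitely many.
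\end{abstract}

\section{Introduction}

By a theorem of Hurwitz \cite{hur}, a non-singular complex projective curve $X$ of genus $g\geq2$ satisfies $|\Aut(X)|\leq 84(g-1)$. Curves attaining equality are called Hurwitz curves. There are infinitely many of them \cite{mac}, so the constant $84$ cannot be improved even for large genus. It is natural to ask what becomes of this theorem for the curves with the simplest equations, the complete intersections. Which of them are Hurwitz curves, and what is the correct constant for large genus?

In codimension one the answer is known. A non-singular plane curve of degree $d\geq 8$ has at most $6d^2$ automorphisms, see \cite{pam,har}, and sharp bounds for hypersurfaces of every dimension were found in \cite{el,yyz}. In higher codimension, previous work concerns finiteness \cite{ben}, generic triviality of the linear automorphism group \cite{cpz,cui}, divisibility bounds for its order \cite{gk}, and special families such as those in \cite{hklp,dlp}. In this paper we answer both questions in every codimension.

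By a \emph{complete intersection curve} we mean a non-singular complex curve $X\subset\PP^{N-1}$ of genus $g\geq2$ whose ideal is generated by $N-2$ forms, of degrees $2\leq d_1\leq\dots\leq d_{N-2}$. Let $c_d$ be the number of these forms having degree $d$, and put
\[
D=\prod d_i,\qquad k=\sum d_i-N,\qquad r=\gcd(N,\,2c_2,\,3c_3,\,4c_4,\dots).
\]
Then $\deg X=D$, $K_X=\OO_X(k)$, $2g-2=kD$, and $r$ divides $k$. In a multidegree, an exponent denotes repetition. Our main result is the following.

\begin{theorem}\label{main}
Let $X$ be a complete intersection curve.
\begin{itemize}
\item[\rm(1)] We have
\[
|\Aut(X)|\leq 12(g-1)+36\,rD .
\]
Equality holds for the Klein quartic, and for a curve of multidegree $(d^{10})$ whenever $d>1$ is prime to $6$.
\item[\rm(2)] For every $\varepsilon>0$ there is a number $g_0(\varepsilon)$, independent of $N$, such that
\[
|\Aut(X)|\leq(12+\varepsilon)(g-1)\qquad\text{if } g\geq g_0(\varepsilon).
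\]
The constant $12$ is the best possible.
\end{itemize}
\end{theorem}

For the largest values of $|\Aut(X)|/(g-1)$ we can be more precise.

\begin{theorem}\label{klein}
The Klein quartic is the only complete intersection curve which is a Hurwitz curve. Every other one satisfies $|\Aut(X)|\leq48(g-1)$. Moreover $|\Aut(X)|\leq30(g-1)$, unless the multidegree is one of
\begin{equation}\label{list}
\begin{gathered}
(4),\ (2,3),\ (2^3),\ (2,4),\ (3^2),\ (2^4),\ (6),\ (2^3,3),\ (4^2),\ (2^6),\\
(3^4),\ (2^3,6),\ (2^4,4^2),\ (2^6,3^4).
\end{gathered}
\end{equation}
\end{theorem}

The constants $48$ and $30$ are attained by the Fermat quartic and the Fermat quintic. We do not determine the exact maximum in every multidegree, and we do not claim that every entry of (\ref{list}) is a true exception.

The proof compares two actions of $G=\Aut(X)$. The action on the equations of $X$ shows that $\OO_X(r)$ has a $G$-linearization. The action on the points of $X$ shows that a linearized bundle of positive degree cannot have small degree. Hence $|G|/(g-1)$ can stay above $12+\varepsilon$ only if $k/r$ is bounded. Since there are exactly two more variables than equations, this leads to an equation in unit fractions with finitely many solutions.

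For this argument, every automorphism of $X$ must be linear. This is classical for plane curves and follows from Ciliberto and Lazarsfeld \cite{cl} for curves in $\PP^3$. As noted in \cite[Section 1]{dlp}, their results do not cover higher codimension, so we include a proof. It uses the vector bundle method by which Lazarsfeld bounded the gonality of complete intersections, see \cite{laz,hlu}.

Section \ref{prem} contains the results that we quote and the extremal examples. Linearity is proved in Section \ref{lin}. Theorem \ref{main} is proved in Section \ref{mainpr}, and Theorem \ref{klein} in Section \ref{large}.

\section{Preliminaries}\label{prem}

Let a finite group $G$ act faithfully on a curve $X$ of genus $g\geq 2$. Suppose that $X/G$ has genus $\gamma$ and that the branch points have orders $e_1,\dots,e_t$. These data form the \emph{signature}. Put
\[
e={\rm lcm}(e_1,\dots,e_t),\qquad \chi=2\gamma-2+\sum(1-1/e_i),
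\]
so that $2g-2=|G|\chi$. The following list is classical, and is obtained by inspection.

\begin{lemma}\label{sig}
If $\chi<1/6$, then $\gamma=0$, $t=3$, and $(e_1,e_2,e_3)$ is one of
\[
(2,3,m),\ m\geq7;\qquad (2,4,m),\ 5\leq m\leq 11;\qquad (2,5,m),\ 5\leq m\leq7;\qquad (3,3,m),\ m=4,5.
\]
If $\chi<1/15$, then it is $(2,3,7)$, $(2,3,8)$, $(2,4,5)$ or $(2,3,9)$. In these four cases $\chi=1/e$, with $e=42,24,20,18$ respectively.
\end{lemma}

Our examples are generalized Fermat curves, see \cite{hklp}.

\begin{lemma}\label{ico}
For every $d\geq2$ there is a complete intersection curve $X_d\subset\PP^{11}$ of multidegree $(d^{10})$ with a group of automorphisms of order $60d^{11}=12(g-1)+72D$.
\end{lemma}

\begin{proof}
Let $\ell_1,\dots,\ell_{12}$ be linear forms on $\PP^1$ vanishing at the vertices of an icosahedron. They embed $\PP^1$ as a line in $\PP^{11}$ which meets the coordinate hyperplanes in twelve distinct points. Hence its inverse image $X_d$ under $(x_i)\mapsto(x_i^d)$ is a non-singular complete intersection of multidegree $(d^{10})$. Each of the $60$ icosahedral rotations permutes the $\ell_i$ up to scalars, and so has $d^{11}$ lifts to $X_d$. Finally, $D=d^{10}$ and $12(g-1)=6(10d-12)d^{10}$.
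\end{proof}

From group theory we need the theorem of Wales \cite{wal}: a non-abelian simple group of order $2^a3^b7$ is isomorphic to $PSL(2,7)$, $PSL(2,8)$ or $PSU(3,3)$. These groups have orders $168$, $504$, $6048$, and Schur multipliers of orders $2,1,1$, see \cite{atl}.

Now let $S$ be a non-singular projective surface in characteristic zero, with a nef and big divisor $H$. We normalize degrees by $\deg\cG=c_1(\cG)\cdot H/H^2$. Slopes and semistability refer to this degree, and $\mu_{\max}$ denotes the largest slope of a non-zero subsheaf. We use the following facts.
\begin{itemize}
\item[F1] A semistable torsion-free sheaf of rank $\rho$ satisfies Bogomolov's inequality $2\rho\,\ch_2\leq c_1^2$, see \cite{miy,lan}.
\item[F2] If $H$ is ample, then $\mu_{\max}(\Sym^k\cE)=k\mu_{\max}(\cE)$ for every vector bundle $\cE$. Also, Harder--Narasimhan filtrations commute with extension of the ground field. See \cite[Sections 1.3, 1.6, 3.1]{hl}.
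\item[F3] If $H$ is ample and $S$ is a simply connected complex surface, then a semistable vector bundle with $c_1=0$ and $\ch_2=0$ is trivial. Indeed, it is an iterated extension of flat unitary bundles \cite{sim}, and $H^1(\OO_S)=0$.
\item[F4] A complete intersection surface, possibly singular, is simply connected \cite[Section 9]{fl} and has $H^1(\OO)=0$. Hence a numerically trivial line bundle on it is trivial.
\item[F5] A subsheaf of a trivial bundle $W\otimes\OO_S$ has degree at most $0$. If the degree is $0$, then its saturation is $W_0\otimes\OO_S$ for a subspace $W_0\subset W$. Indeed, its Pl\"ucker coordinates then span a linear system with no moving part.
\end{itemize}

Finally, suppose that a complete intersection curve $X\subset\PP^{N-1}$ is cut out by quadrics. A general pencil of quadrics through $X$ has non-singular base locus, by Bertini's theorem off $X$ and the Jacobian criterion on $X$. By the classical theory of pencils, it therefore has exactly $N$ singular members. In suitable coordinates it is spanned by $\sum x_i^2$ and $\sum\lambda_ix_i^2$, with the $\lambda_i$ distinct.

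\section{Linearity of the automorphisms of a complete intersection curve}\label{lin}

In this section $X$ is a complete intersection curve and $L=\OO_X(1)$. Let $L'$ be a line bundle which embeds $X$ as a complete intersection $X'$ of the same multidegree. Put $W=H^0(L')^*$, so that $X'$ lies in the space $\PP(W)$ of lines of $W$. We show that $L'\cong L$.

\begin{lemma}\label{cubic}
If $d=d_{N-2}\geq3$, then $L'\cong L$.
\end{lemma}

\begin{proof}
The first $N-3$ equations of $X$ define a surface $S_0$ which is non-singular along the ample divisor $X$. So $S_0$ has finitely many singular points and is normal. Let $S\to S_0$ be a resolution of these points, $H$ the pull-back of the hyperplane class, and $m=H^2$. Then $X\in|dH|$ and $D=dm$. The vector bundle
\[
F=\ker(W^*\otimes\OO_S\to L')
\]
has rank $N$, degree $-d$, and $\ch_2(F)=(d^2/2-d)m$. By F5, all its non-zero subsheaves have negative degree.

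Let the Harder--Narasimhan factors of $F$ have ranks $\rho_i$ and degrees $-a_i$. Then $a_i>0$ and $\sum a_i=d$. By F1 and the Hodge index theorem,
\begin{equation}\label{bog}
d(d-2)\leq\sum a_i^2/\rho_i .
\end{equation}
If $F$ were semistable, this would give $d-2\leq d/N$. That is false, because $N\geq4$, or else $N=3$ and $d\geq4$.

Let $F'$ be the last proper term of the filtration; it is a non-zero vector bundle. Write $c_1(F')=-A$ and $a=\deg A$, and let $\rho$ be the rank of $F/F'$. Then $0<a<d$, and (\ref{bog}) gives $(d-a)/\rho>d-2$. This leaves two cases:
\[
{\rm(i)}\quad \rho=1,\ a<2;\qquad\qquad {\rm(ii)}\quad \rho=2,\ d=3,\ a<1 .
\]
The sheaf $\cM=(W^*\otimes\OO_S)/F'$ has rank $\rho$ and surjects onto $L'$. It is torsion-free. Otherwise its torsion would embed in $L'$, and the saturation of $F'$ would have degree $d-a>0$, contrary to F5. So for all but finitely many $x\in S$, the fibre of $\cM$ defines a linear space $\Pi_x\subset\PP(W)$ of dimension $\rho-1$. The closure $Z$ of their union is irreducible and contains $X'$. Since $X'$ is cut out by forms of degree $d$, B\'ezout's theorem gives
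\begin{equation}\label{bez}
\deg Z\geq D/d^{\,\dim Z-1}.
\end{equation}

We claim that $\dim Z=\rho+1$. If not, then $Z=X'$ in case (i), while in case (ii) $Z$ is a surface covered by lines and is not a plane. In both cases the $\Pi_x$ form a curve $\Gamma$ in the Grassmannian, with $\deg\Gamma\geq\deg Z$. The map $S\dashrightarrow\Gamma$ is given by a subsystem of $|A|$, so $am\geq\deg\Gamma$. By (\ref{bez}) we get $a\geq d$ in case (i) and $a\geq1$ in case (ii), a contradiction.

A general subspace $W_0\subset W$ of codimension $\rho+1$ gives ${\rm rank}(F')-1$ sections of $F'^*$. They are dependent at only finitely many points. These include the points $x$ for which $\Pi_x$ meets $\PP(W_0)$, and there are at least $\deg Z$ of those. Hence $c_2(F')\geq\deg Z$. Also $c_2(F')+c_2(\cM)=A^2$, and $c_2(\cM)\geq0$ since $\cM$ is torsion-free and globally generated. Therefore
\begin{equation}\label{chain}
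m/d^{\,\rho-1}\leq c_2(F')\leq A^2\leq a^2m .
\end{equation}
We compare this with
\begin{equation}\label{whit}
dm=c_2(F)=c_2(F')+c_2(F/F')+adm-A^2 .
\end{equation}

In case (ii), (\ref{chain}) gives $a>1/2$, and F1 gives $c_2(F/F')\geq(3H-A)^2/4$. Then (\ref{whit}) yields
\[
3\geq\tfrac13+\tfrac94+\tfrac32a-\tfrac34a^2,
\]
which is false for $1/2<a<1$.

In case (i), (\ref{chain}) gives $a\geq1$. Since $c_2(F/F')\geq0$, (\ref{whit}) yields $(a-1)(d-1-a)\leq0$. As $a<2\leq d-1$, we have $a=1$, and equality holds throughout (\ref{chain}). Thus $c_2(\cM)=0$, so $\cM$ is a globally generated line bundle. By the Hodge index theorem it is numerically equivalent to $H$. The morphism that it defines therefore factors through $S_0$, and F4 shows that $\cM\cong\OO_S(H)$. The surjection $\cM\to L'$ now gives $L\cong L'$.
\end{proof}

For $d=2$, inequality (\ref{bog}) says nothing. We use instead a bundle with a quadratic form, for which equality holds in F1.

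\begin{lemma}\label{quadric}
If all $d_i$ are equal to $2$, then $L'\cong L$.
\end{lemma}

\begin{proof}
Here $N\geq5$ and $k=N-4$. Put $c=N-2$, and let $q_1,\dots,q_c$ and $Q_1,\dots,Q_c$ be the equations of $X$ and $X'$. Take indeterminates $s_i,t_i$, and put
\[
\Omega_0=\C(s_1,\dots,s_{c-1}),\qquad \Omega=\Omega_0(t_1,\dots,t_c).
\]
Let $S$ be the surface $q_i=s_iq_c$ ($i<c$). Then $X\in|2H|$, and $S\setminus X$ is the generic fibre of the morphism $(q_i/q_c)_{i<c}$ on the complement of $\{q_c=0\}$ in $\PP^{N-1}$. It follows that $S$ is non-singular and that $\Pic(S)=\Z H$, over $\Omega_0$ and hence over $\Omega$. In particular, sheaves defined over $\Omega$ have integral degree.

\smallskip
\emph{Step 1: two modifications of the trivial bundle.}
Let $\Lambda=L'^{-1}\subset W\otimes\OO_X$ be the tautological subbundle. Let $\cE$ be the bundle with
\[
W\otimes\OO_S\subset\cE\subset W\otimes\OO_S(X),\qquad \cE/(W\otimes\OO_S)=\Lambda(X).
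\]
It is defined over $\Omega_0$ and has degree $2$. We note the following property.
\begin{itemize}
\item[$(*)$] A subsheaf $\cG\subset\cE$ which is defined over $\Omega$ and has rank less than $N$ has degree at most $1$.
\end{itemize}
Indeed, suppose $\deg\cG>0$ and put $\cG_0=\cG\cap(W\otimes\OO_S)$. By F5, $\cG$ maps non-trivially to $\Lambda(X)$. So $\deg\cG=\deg\cG_0+2$, and at the generic point of $X$ the sheaf $\cG_0$ contains a lift of a generator of $\Lambda$. If $\deg\cG_0=0$, then $X'$ lies in a proper linear subspace by F5, which is impossible. Thus $\deg\cG_0\leq-1$.

Let $\langle\ ,\ \rangle$ be the non-degenerate bilinear form of $Q=\sum t_iQ_i$. Near a point of $X$, let $f$ be an equation of $X$. Choose a frame $u,v,w_3,\dots,w_N$ of $W\otimes\OO_S$ such that $u$ lifts a generator of $\Lambda$, the vectors $u,v$ are isotropic with $\langle u,v\rangle=1$, and the $w_i$ are orthogonal to $u,v$. Then $\cE$ has the frame $u/f,v,w_i$. Let $\cV\subset\cE$ be the subsheaf which equals $\cE$ off $X$ and has the local frames
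\[
u/f,\quad fv,\quad w_3,\dots,w_N .
\]
It consists of the sections $\sigma$ of $\cE$ with $\langle u,\sigma\rangle|_X=0$. This condition does not depend on $u$: if $u+fy$ is also isotropic, then $f$ divides $\langle u,y\rangle$, so $\langle y,\sigma\rangle$ is regular. The form $Q$ is regular and non-degenerate on $\cV$. Since $\cE/\cV\cong L'$ and $\Lambda(X)$ both have degree $D$ on $X$, we have $c_1(\cV)=0$ and $\ch_2(\cV)=0$.

\smallskip
\emph{Step 2: $\cV$ is semistable.}
Suppose not, and let $\cU$ be its maximal destabilizing subsheaf. It is defined over $\Omega$. It is isotropic, because it is semistable of positive slope and so ${\rm Hom}(\cU,\cU^*)=0$. By the last paragraph of Section \ref{prem}, $\det Q$ is a square-free polynomial in the $t_i$. It is therefore not a square in $\Omega(S)$, and $Q$ has no isotropic subspace of dimension $N/2$ over this field. Thus ${\rm rank}\,\cU<N/2$, and $\deg\cU=1$ by $(*)$.

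Consequently $\cU$ also destabilizes $\cE$. The maximal destabilizing subsheaf $\cG$ of $\cE$ then has degree $1$ and rank at most that of $\cU$. By $(*)$ we have $\deg(\cG+\cU)\leq1$, so $\deg(\cG\cap\cU)\geq1$. As $\cG$ is semistable, $\cG\cap\cU$ has the same rank as $\cG$. Hence the generic fibre of $\cG$ is isotropic for $Q$.

But $\cG$ is defined over $\Omega_0$, so this fibre is isotropic for every $Q_i$. Since $X'$ contains no line, $\cG$ has rank one and defines a rational map $S\dashrightarrow X'$. By the proof of $(*)$, this map restricts to the given isomorphism $X\to X'$. This is impossible, because $H^1(\OO_S)=0$ and $g>0$.

\smallskip
\emph{Step 3: $\mu_{\max}(\cE)\geq1$.}
We pass to the algebraic closure of $\Omega$, which is isomorphic to $\C$. By F3 and F4, $\cV=W_1\otimes\OO_S$ for a vector space $W_1$ of dimension $N$. The bundle $\cB=\cV\cap(W\otimes\OO_S)$ has local frames $u,fv,w_i$, and $Q$ identifies it with $\cE^*$. Its two inclusions make it a subbundle of $(W\oplus W_1)\otimes\OO_S$. Let $P$ be the bundle of lines in $\cB$, let
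\[
\pi:P\to\PP(W\oplus W_1)=\PP^{2N-1}
\]
be the induced morphism, and put $Z=\pi(P)$. In our frames, $\cB\to\cV$ has the matrix ${\rm diag}(f,1,\dots,1)$. So the scheme $\pi^{-1}(\PP(W))$ is the copy of $X$ defined by $u$, and it maps isomorphically onto $X'$. It follows that $\pi$ is a closed immersion over a neighbourhood of $\PP(W)$. Thus $P\to Z$ is birational, and $Z$ meets $\PP(W)$ transversally in $X'$. In particular $\dim Z=N+1$ and $\deg Z=2^c$.

Let $X'=Z_0\subset Z_1\subset\dots\subset Z_N=Z$ be the sections of $Z$ by a general flag of linear spaces starting at $\PP(W)$. By Bertini's theorem, $Z_j$ is reduced of pure dimension $j+1$. Let $I_j$ be its ideal sheaf in the corresponding linear space. We have $H^1(I_0(t))=0$ for all $t$, and $H^1(I_j(t))=0$ for $t<0$. The exact sequences
\[
0\to I_{j+1}(t-1)\to I_{j+1}(t)\to I_j(t)\to0
\]
show by induction that $H^1(I_j(t))=0$ for all $j$ and $t$. So the $Q_i$ lift to quadrics containing $Z$. These lifts meet $\PP(W)$ in a curve, and therefore define a complete intersection of dimension $N+1$ and degree $2^c$, which must be $Z$. The singular locus of $Z$ misses $\PP(W)$, so it has dimension at most $N-1$. Hence $Z$ is normal.

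Let $\xi=\pi^*\OO(1)$. We have $K_Z=\OO_Z(-4)$ and $K_S=(N-6)H$, so $K_P=-N\xi+(N-4)H$. Thus the $\pi$-exceptional divisor $\pi^*K_Z-K_P$ is linearly equivalent to $k(\xi-H)$. Its negative is $\pi$-nef, so it is effective by the negativity lemma \cite[Lemma 3.39]{km}. This means that $\Sym^k\cE\otimes\OO_S(-kH)$ has a non-zero section. By F2, $\mu_{\max}(\cE)\geq1$.

\smallskip
By $(*)$, the maximal destabilizing subsheaf of $\cE$ now has rank one and degree one, so it is $\OO_S(H)$. It maps non-trivially to $\Lambda(X)=L^2\otimes L'^{-1}$. Since $L$ and $L'$ have the same degree, they are isomorphic.
\end{proof}

\begin{proposition}\label{linear}
Every automorphism of a complete intersection curve is induced by a projectivity.
\end{proposition}

\begin{proof}
For $\sigma\in\Aut(X)$, apply Lemma \ref{cubic} or Lemma \ref{quadric} to $L'=\sigma^*L$, and recall that $X$ is linearly normal.
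\end{proof}

\section{The main theorem}\label{mainpr}

Let $X$ be a complete intersection curve, $V=H^0(\OO_X(1))$, and $I\subset\Sym\,V$ the ideal of $X$. Let $G$ be a subgroup of $\Aut(X)$, with $e$ and $\chi$ as in Section \ref{prem}. By Proposition \ref{linear}, $G\subset PGL(V)$. Its inverse image $\tilde G$ in $GL(V)$ is a central extension of $G$ by $\C^*$. Let $\alpha\in H^2(G,\C^*)$ be the class of this extension.

A representation of $\tilde G$ has \emph{weight} $j$ if every $\lambda\in\C^*$ acts as $\lambda^j$. The associated projective representation of $G$ then has class $j\alpha$. Moreover $j\alpha=0$ if and only if $\tilde G$ has a one-dimensional representation of weight $j$.

\begin{lemma}\label{order}
We have $r\alpha=0$.
\end{lemma}

\begin{proof}
The space $E_d=I_d/(V\cdot I_{d-1})$ of minimal equations of degree $d$ is a representation of $\tilde G$ of weight $d$ and dimension $c_d$. So $\det E_d$ has weight $dc_d$, while $\det V$ has weight $N$. A product of integral powers of these characters has weight $r$.
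\end{proof}

The next lemma is a standard property of linearized bundles, see \cite{dol}.

\begin{lemma}\label{div}
If $j\alpha=0$, then $|G|$ divides $ejD$. In particular $|G|$ divides $erD$.
\end{lemma}

\begin{proof}
Twisting the action of $\tilde G$ on $\OO_X(j)$ by a character of weight $-j$, we get an action of $G$ on this bundle. By Hilbert's Theorem 90, it has a non-zero invariant rational section. The divisor of this section has degree $jD$ and is an integral combination of $G$-orbits. The length of every orbit is a multiple of $|G|/e$.
\end{proof}

The number $r$ can be arbitrarily large, but it is small compared with $k$, uniformly in $N$.

\begin{lemma}\label{egypt}
For every $M>0$, only finitely many multidegrees satisfy $1\leq k\leq Mr$.
\end{lemma}

\begin{proof}
Since all $d_i\geq2$, we have $N\leq k+4\leq5k$. The integers $n=N/r$ and $m_d=dc_d/r$ therefore satisfy $n\leq5M$ and $\sum m_d=(k+N)/r\leq6M$. Dividing the equality $\sum c_d=N-2$ by $r$, we get
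\begin{equation}\label{unit}
\sum_d\frac{m_d}{d}=n-\frac2r .
\end{equation}
The left side is a sum of at most $6M$ unit fractions.

Suppose that $r$ is unbounded. Then there is a sequence of solutions along which $r$ is strictly increasing, $n$ and the number of unit fractions are constant, and each denominator is non-decreasing. Along this sequence the left side of (\ref{unit}) is non-increasing and the right side is strictly increasing, a contradiction. So $r$ is bounded, and then so are $k$, $N$ and $\sum d_i=k+N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $G=\Aut(X)$. We have
\[
|G|-12(g-1)=|G|(1-6\chi).
\]
If $\chi\geq1/6$, the inequality in (1) is clear. Otherwise the right side is at most $e(1-6\chi)\,rD$, by Lemma \ref{div}. For the four families of Lemma \ref{sig}, $e$ is at most $6m$, $4m$, $10m$, $3m$ respectively. Hence $e(1-6\chi)$ is at most
\[
36,\qquad 24-2m,\qquad 60-8m,\qquad 18-3m
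\]
respectively. None of these exceeds $36$ in the given range of $m$, which proves the inequality.

For the Klein quartic, $r=1$ and $168=12\cdot2+36\cdot4$. For the curve $X_d$ of Lemma \ref{ico} with $d$ prime to $6$, we have $r=\gcd(12,10d)=2$, so equality holds again.

Since $kD=2g-2$, part (1) can be written as
\[
\frac{|\Aut(X)|}{g-1}\leq12+\frac{72\,r}{k}.
\]
By Lemma \ref{egypt}, the last term exceeds $\varepsilon$ for only finitely many multidegrees, and hence for only finitely many genera. The curves $X_d$ have unbounded genus and more than $12(g-1)$ automorphisms. This proves (2).
\end{proof}

The same argument applies to any fixed signature, including those with $\chi\geq 1/6$.

\begin{corollary}
The complete intersection curves which admit a group action of a given signature have only finitely many multidegrees.
\end{corollary}

\begin{proof}
By Lemma \ref{div}, $k=\chi|G|/D\leq e\chi r$. Now apply Lemma \ref{egypt}.
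\end{proof}

\section{The case where the order exceeds $30(g-1)$}\label{large}

We keep the notation of Section \ref{mainpr}, with $G=\Aut(X)$.

\begin{lemma}\label{fourteen}
If $|G|>30(g-1)$, then $\alpha$ has order $k=r$, and the multidegree appears in {\rm(\ref{list})}.
\end{lemma}

\begin{proof}
We have $\chi<1/15$. By Lemma \ref{sig}, $\chi=1/e$, so $|G|=ekD$. By Lemma \ref{div}, $k$ divides the order of $\alpha$. This order divides $r$, which divides $k$. So all three are equal, and $k$ divides $N$ and every $dc_d$.

Recall that $N\leq k+4$ and $\sum d_i=k+N$. For $k\leq4$ these conditions leave
\[
\begin{array}{ll}
k=1:\ (4),\ (2,3),\ (2^3);\qquad & k=2:\ (2,4),\ (3^2),\ (2^4);\\[2pt]
k=3:\ (6),\ (2^3,3); & k=4:\ (4^2),\ (2^6).
\end{array}
\]
If $k\geq5$, then $N=k$ and $\sum dc_d=2N$. So at most two different degrees occur. If there is one degree $d$, then $d(N-2)=2N$, which gives $(3^4)$. If there are two degrees $a<b$, then $c_a=N/a$ and $c_b=N/b$, so that
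\[
1/a+1/b=1-2/N\geq3/5 .
\]
Hence $a=2$ and $N=4b/(b-2)$. Since $b$ divides $N$, we get $b=6,4,3$. These give $(2^3,6)$, $(2^4,4^2)$ and $(2^6,3^4)$.
\end{proof}

In the order of (\ref{list}), the values of $g-1$ are
\begin{equation}\label{genera}
2,\ 3,\ 4,\ 8,\ 9,\ 16,\ 9,\ 36,\ 32,\ 128,\ 243,\ 144,\ 1024,\ 31104 .
\end{equation}
None of them has a prime factor other than $2$ and $3$. Note also that $c_d\leq6$ in every case.

From now on $X$ is a Hurwitz curve. Then $|G|=2^a3^b7$, and $G$ is generated by three elements of orders $2,3,7$ with product $1$. Their images have the same orders in every non-trivial quotient of $G$, and such a quotient is perfect. In particular, every homomorphism from $G$ to a group of order prime to $7$ is trivial.

Let $R$ be a maximal proper normal subgroup of $G$. It acts freely on $X$, since every non-trivial point stabilizer is generated by a conjugate of one of the three generators. The quotient $G/R$ is one of the three groups in the theorem of Wales. The order of $R$ involves only the primes $2$ and $3$, so $R$ is solvable by Burnside's theorem.

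Furthermore $[G,R]=R$. Otherwise $G/[G,R]$ would be a non-trivial perfect central extension of $G/R$, that is, $SL(2,7)$. But the only involution of this group is central, so it is not generated by elements of orders $2$ and $3$.

\begin{lemma}\label{small}
Every complex projective representation of $G$ of dimension at most $6$ is trivial on $R$.
\end{lemma}

\begin{proof}
Let $E$ be the underlying vector space, and suppose first that it is irreducible. It is primitive, since $G$ has no non-trivial permutation action on at most six points.

If the image of $R$ in $PGL(E)$ is not trivial, it contains a minimal normal subgroup $A$ of the image of $G$. This is an elementary abelian $p$-group with $p\in\{2,3\}$. Commutators of lifts define a $G$-invariant alternating form on $A$. If this form were zero, the common eigenspaces of the lifts would contradict primitivity. By minimality of $A$, the form is therefore non-degenerate. So $|A|=p^{2j}$ with $j\geq1$, and $p^j$ divides $\dim E$. Thus $G$ acts on $A$ through $Sp(2,2)$, $Sp(2,3)$ or $Sp(4,2)$. These groups have orders $6$, $24$, $720$, so the action is trivial. Minimality now gives $|A|=p$, a contradiction.

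In general, $E$ is a direct sum of irreducible subspaces, and a lift of an element of $R$ acts on each of them by a scalar. The ratio of two of these scalars defines a $G$-invariant character of $R$. It is trivial because $[G,R]=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{klein}]
By Lemmas \ref{sig} and \ref{fourteen}, it remains to show that the Hurwitz curve $X$ is the Klein quartic.

Suppose that $N\leq6$. Since $G$ acts faithfully on $\PP^{N-1}$, Lemma \ref{small} gives $R=1$. So $g-1=|G|/84$ is $2$, $6$ or $72$. By (\ref{genera}) we have $g=3$, and $X$ is the unique Hurwitz curve of this genus, the Klein quartic.

Suppose that $N>6$. Then the multidegree is $(2^6)$, $(2^4,4^2)$ or $(2^6,3^4)$, with $k=4,8,12$ respectively. By Lemma \ref{small}, the projective representation of $G$ on the space $I_2$ of quadrics through $X$ factors through $G/R$. Its class is $2\alpha$, and the Schur multiplier of $G/R$ has order at most $2$. Hence $4\alpha=0$. Since $\alpha$ has order $k$, only $(2^6)$ remains.

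In that case $N=8$ and $|G|=84\cdot128=2^9\cdot3\cdot7$. So $G/R\cong PSL(2,7)$, $|R|=64$, and $X/R$ is the Klein quartic. Choose coordinates in which $I_2$ contains $\sum x_i^2$ and $\sum\lambda_ix_i^2$, with the $\lambda_i$ distinct. The lifts of the elements of $R$ act on $I_2$ by scalars. So they fix the vertices of the eight singular members of this pencil, and they preserve $\sum x_i^2$ up to a scalar. Therefore $R$ lies in the group $T$ of sign changes of the coordinates, which has order $128$ in $PGL(8,\C)$.

A single sign change fixes a hyperplane, and this hyperplane meets $X$. Since $R$ acts freely on $X$, it contains no such element. Having index two in $T$, it is the group of even sign changes. These fix $\sum x_i^2$, and hence every element of $I_2$. So all equations of $X$ are linear in the $x_i^2$. Then $T$ acts on $X$ and $X/T$ is a line. Thus $X/R$ is a double cover of a line. This is a contradiction, because the Klein quartic is not hyperelliptic.
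\end{proof}

\begin{thebibliography}{99}

\bibitem{ben} O. Benoist, S\'eparation et propri\'et\'e de Deligne--Mumford des champs de modules d'intersections compl\`etes lisses, arXiv:1111.1582.

\bibitem{cpz} X. Chen, X. Pan and D. Zhang, Automorphism and cohomology II: complete intersections, arXiv:1511.07906.

\bibitem{cl} C. Ciliberto and R. Lazarsfeld, On the uniqueness of certain linear series on some classes of curves, in: \emph{Complete Intersections (Acireale, 1983)}, Lecture Notes in Math. 1092, Springer, 1984, 198--213.

\bibitem{atl} J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and R. A. Wilson, \emph{Atlas of Finite Groups}, Oxford, 1985.

\bibitem{cui} Z. Cui, Generic triviality of linear automorphisms of complete intersections, arXiv:2609.17050.

\bibitem{dol} I. Dolgachev, Invariant stable bundles over modular curves $X(p)$, in: \emph{Recent Progress in Algebra}, Contemp. Math. 224, 1999.

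\bibitem{dlp} J. Duque Franco, A. Liendo and A. J. Palomino, Automorphism groups of rigid complete intersections, arXiv:2607.12139.

\bibitem{el} L. Esser and J. Li, Hypersurfaces with large automorphism groups, \emph{Trans. Amer. Math. Soc.} (2025).

\bibitem{fl} W. Fulton and R. Lazarsfeld, Connectivity and its applications in algebraic geometry, in: Lecture Notes in Math. 862, Springer, 1981.

\bibitem{gk} A. Gorinov and N. Konovalov, Automorphism groups of complete intersections, preprint.

\bibitem{har} T. Harui, Automorphism groups of smooth plane curves, \emph{Kodai Math. J.} 42 (2019).

\bibitem{hklp} R. A. Hidalgo, A. Kontogeorgis, M. Leyton-\'Alvarez and P. Paramantzoglou, Automorphisms of the generalized Fermat curves, arXiv:1409.3063.

\bibitem{hlu} J. Hotchkiss, C. C. Lau and B. Ullery, The gonality of complete intersection curves, arXiv:1706.08169.

\bibitem{hur} A. Hurwitz, \"Uber algebraische Gebilde mit eindeutigen Transformationen in sich, \emph{Math. Ann.} 41 (1893), 403--442.

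\bibitem{hl} D. Huybrechts and M. Lehn, \emph{The Geometry of Moduli Spaces of Sheaves}, 2nd ed., Cambridge, 2010.

\bibitem{km} J. Koll\'ar and S. Mori, \emph{Birational Geometry of Algebraic Varieties}, Cambridge, 1998.

\bibitem{lan} A. Langer, Semistable sheaves in positive characteristic, \emph{Ann. of Math.} 159 (2004), 251--276.

\bibitem{laz} R. Lazarsfeld, Lectures on linear series, arXiv:alg-geom/9408011.

\bibitem{mac} A. M. Macbeath, On a theorem of Hurwitz, \emph{Proc. Glasgow Math. Assoc.} 5 (1961), 90--96.

\bibitem{miy} Y. Miyaoka, The Chern classes and Kodaira dimension of a minimal variety, in: \emph{Algebraic Geometry, Sendai 1985}, Adv. Stud. Pure Math. 10, 1987, 449--476.

\bibitem{pam} F. Pambianco, The Fermat curve $x^n+y^n+z^n$: the most symmetric non-singular algebraic plane curve, arXiv preprint, 2010.

\bibitem{sim} C. Simpson, Higgs bundles and local systems, \emph{Publ. Math. IH\'ES} 75 (1992), 5--95.

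\bibitem{wal} D. Wales, Simple groups of order $7\cdot3^a\cdot2^b$, \emph{J. Algebra} 16 (1970), 575--596.

\bibitem{yyz} S. Yang, X. Yu and Z. Zhu, On automorphism groups of smooth hypersurfaces, \emph{J. Algebraic Geom.} (2025).

\end{thebibliography}

\end{document}
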